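\documentclass[aps,pra,onecolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nF}[1]{\|#1\|_{F}}
\newcommand{\ns}[1]{\|#1\|_{s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{Quantum-classical hybrid algorithm using a spectral $N$-representability condition to measure the two-electron reduced density matrix at near-optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
$N$-representability conditions are used to remove noise from two-electron reduced density matrices (2-RDMs) measured on quantum computers, but the evidence for their benefit has been largely numerical. For $N$ electrons in $r$ spin orbitals, unconstrained shadow tomography needs of order $r^4/\epsilon^2$ measurements to reach a Frobenius error $\epsilon N$. Here we give a polynomial-time correction of the same data that needs only $O(r^2\log r)$ measurements for every fixed $\epsilon$, every $N\le r/2$ and every state. It rests on an $N$-representability inequality that does not depend on the size of the basis and has a sharp leading constant. We prove that any protocol measuring one copy at a time, even adaptively, needs of order $r^2$ measurements. For $\epsilon^2\ge18/N$ our cost is $O(r^2\log r/\epsilon^4)$, which is optimal among nonadaptive protocols up to the logarithm. We also prove that least-squares projection onto the standard 2-positivity conditions does not achieve this saving. For mean-field metals and Mott insulators the guarantee extends to the scale of the two-electron cumulant.
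\end{abstract}

\maketitle

\section{Introduction}

A hybrid algorithm for electronic structure prepares a state on a quantum computer and passes its two-electron reduced density matrix (2-RDM) to a classical computer. Smart and Mazziotti~\cite{Smart} proposed an algorithm in which the measured 2-RDM is first corrected with $N$-representability conditions. They realized it for three electrons in six spin orbitals, where saturation of the Borland--Dennis constraint fixes the 2-RDM up to phases, and reproduced the dissociation energies of H$_3$ to 0.1~kcal/mol. That reconstruction is special to the small system. For general $N$ they suggested a correction by semidefinite programming~\cite{Foley,Rubin}, without a bound on how much noise it removes.

Later work has followed two lines. Constrained shadow tomography combines randomized measurements with the 2-positivity (DQG) conditions, and it reduces the Frobenius error of the 2-RDM in simulations and on hardware~\cite{Avdic,Wang}; see also Ref.~\cite{Anselmetti}. Rigorous guarantees, in contrast, concern unconstrained estimators~\cite{Zhao,Low,Koizumi}. With $M$ measurements the best of these give each element a variance $O(N^2/M)$, which is optimal element by element~\cite{Koizumi}. In $r$ spin orbitals the squared errors add up to order $N^2r^4/M$, while the squared norm of the 2-RDM itself is $O(N^2)$. To our knowledge, no $N$-representability correction has been proved to lower the resulting cost of $r^4$ measurements when $N$ is proportional to $r$.

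In this paper we construct a correction that lowers the cost to $r^2\log r$ for all $N\le r/2$, and we prove that the exponent 2 is optimal. The construction uses an inequality, Theorem~\ref{t:cond}, with close precedents. Parekh~\cite{Parekh} proved an estimate of the same kind on the whole Fock space, with the number of orbitals in place of $N$, and used it for classical optimization to turn operator-norm bounds on fourth moments into Frobenius-norm bounds. Reuvers~\cite{Reuvers} extended the underlying maximal-overlap method to fixed $N$. We combine that method with the anticommutator estimate of Christiansen~\cite{Christiansen} (compare Ref.~\cite{Hastings}). Our contributions are the basis-size-independent inequality with its sharp leading constant, the measurement guarantee, the lower bounds, and the separation from 2-positivity. All results are analytical.

\section{Theory}

Section~\ref{sec:cond} states the algorithm and the $N$-representability condition. Section~\ref{sec:mit} bounds the error that survives the correction, whatever its origin, and Sec.~\ref{sec:meas} bounds the error produced by sampling. Throughout, $c$, $C$ and the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are positive and absolute.

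\subsection{Hybrid Algorithm with a Spectral $N$-Representability Condition}
\label{sec:cond}

Let $\rho$ be any pure or mixed state of $N\ge2$ electrons. Its 1- and 2-RDMs are
\begin{equation}
\gamma_{ik}=\langle a_k^\dagger a_i\rangle,\qquad
D_{ij,kl}=\langle a_k^\dagger a_l^\dagger a_ja_i\rangle,\qquad \Tr D=N(N-1).
\end{equation}
The matrix $D$ lies in the real space $\mathcal V$ of Hermitian $r^2\times r^2$ matrices that are antisymmetric in each index pair. The energy is $\Tr(KD)$ for a reduced Hamiltonian $K\in\mathcal V$. We write $\|\cdot\|$, $\nF{\cdot}$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $\sA$ and $\sS$ for the antisymmetrizer and symmetrizer on $\mathbb C^r\otimes\mathbb C^r$.

Each $X\in\mathcal V$ can be reshaped into the particle-hole channel by $X^R_{ik,lj}=X_{ij,kl}$. The matrix $X^R$ acts on $r\times r$ matrices $z$, with inner product $(y,z)=\Tr y^\dagger z$, according to
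\begin{equation}
(y,X^Rz)=\Tr[X(y^\dagger\otimes z)].
\end{equation}
It is self-adjoint and maps Hermitian matrices to Hermitian matrices. With $\hat z=\sum z_{ik}a_i^\dagger a_k$ we have
\begin{equation}\label{G}
(z,D^Rz)=\langle\hat z^\dagger\hat z\rangle-\Tr(\gamma z^\dagger z),
\end{equation}
so $D^R$ is the particle-hole ($G$) matrix without its one-body term. We define a norm that monitors both channels, and its dual:
\begin{equation}
\ns{X}=\max\{\|X\|,\,2\|X^R\|\},\qquad
\|X\|_*=\max\{\Tr KX:\ K\in\mathcal V,\ \ns K\le1\}.
\end{equation}

\begin{theorem}\label{t:cond}
Every ensemble $N$-representable $D$ satisfies, for all $K\in\mathcal V$,
\begin{equation}\label{main}
(\Tr KD)^2\le 9N\nF K^2+N^2\ns K^2 .
\end{equation}
Consequently there are $L,L'\in\mathcal V$ with
\begin{equation}\label{split}
D=L+L',\qquad \|L\|_*\le N,\qquad \nF{L'}\le3\sqrt N .
\end{equation}
\end{theorem}

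The proof is in Appendix~A. Although $\Tr D$ is of order $N^2$, Eq.~\eqref{split} places $D$ close to a matrix whose trace norm, shared between the two channels, is only of order $N$. Sampling noise is spread over all directions and has no such structure, which is why it can be removed.

For a Slater determinant and $K=D$ we have $\Tr KD=\nF K^2=2N(N-1)$ and $\ns K=2(N-1)$. Letting $N\to\infty$ shows that the coefficient of the last term in Eq.~\eqref{main} cannot be lowered. For any state, $\|D\|\le N$ by Yang's bound~\cite{Yang}. Also $\|D^R\|\le N$ by Eq.~\eqref{G}, since $\langle\hat z^\dagger\hat z\rangle\le N\nF z^2$ by the Cauchy--Schwarz inequality. The choice $K=D$ therefore gives
\begin{equation}\label{HS}
\nF D^2\le 2N^2+9N .
\end{equation}
For $N>3$ this improves Christiansen's bound $5N^2$~\cite{Christiansen}. It shows that Slater determinants maximize $\nF D$ to leading order in $N$, in agreement with the conjecture of Carlen, Lieb and Reuvers~\cite{CLR}. It also identifies $N$ as the natural unit for the Frobenius error.

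The algorithm is given in Table~\ref{tab:alg}. Its outer loop is that of Ref.~\cite{Smart}, and our results concern steps 2 and 3.

\begin{table}[h]
\caption{Hybrid algorithm with the spectral correction.}
\label{tab:alg}
\begin{ruledtabular}
\begin{tabular}{ll}
Step 1 & Prepare the trial state $\rho$ (quantum).\\
Step 2 & Measure occupations in $M$ random orbital bases and average Eq.~\eqref{Y} to obtain $\tilde D$ (quantum).\\
Step 3 & Replace $\tilde D$ by the solution $D_c$ of program \eqref{Pa} or \eqref{Pb} (classical).\\
Step 4 & Evaluate the energy and other properties from $D_c$ (classical).\\
Step 5 & Optimize the orbitals, update the circuit and return to step 1 (classical).
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Error Mitigation}
\label{sec:mit}

Let $\tilde D\in\mathcal V$ be any estimate of $D$. Let $\mathcal C\subset\mathcal V$ be any closed convex set that contains all $N$-representable 2-RDMs, such as the DQG set. The first form of the correction needs no knowledge of the noise:
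\begin{equation}\label{Pa}
\text{minimize }\ns{X-\tilde D}\quad\text{over all $X\in\mathcal C$ that have a decomposition \eqref{split}.}
\end{equation}
The second form uses a bound $\tau$ on the noise:
\begin{equation}\label{Pb}
\text{minimize }\nF X\quad\text{over all $X\in\mathcal C$ with }\ns{X-\tilde D}\le\tau .
\end{equation}
Operator norms, their duals and the Frobenius norm have standard semidefinite descriptions. For the DQG set, both corrections are therefore semidefinite programs of polynomial size. Fitting data in the operator norm is an idea from low-rank matrix estimation~\cite{Candes,KLT}, and a related argument is used in state tomography~\cite{Guta}. Here Theorem~\ref{t:cond} takes the place of an assumption of low rank.

\begin{theorem}\label{t:mit}
Suppose that $\ns{\tilde D-D}\le\tau$, and let $\Delta=D_c-D$. Program \eqref{Pa} gives $\nF\Delta^2\le36N+8N\tau$. Program \eqref{Pb} gives
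\begin{equation}\label{mit}
\nF\Delta^2\le\min\{\,9N+2N\tau,\ \ 2\tau\|D\|_*,\ \ 2r^2\tau^2\,\}.
\end{equation}
\end{theorem}

\begin{proof}
The true $D$ is feasible in both programs, so in both $\ns\Delta\le2\tau$.

In program \eqref{Pa}, both $D_c$ and $D$ have a decomposition \eqref{split}. Hence
$\nF\Delta^2=\Tr\Delta D_c-\Tr\Delta D\le6\sqrt N\nF\Delta+4N\tau$.
The claim follows from $6\sqrt N\nF\Delta\le18N+\nF\Delta^2/2$.

In program \eqref{Pb}, $D_c$ is the point nearest to the origin of a convex set containing $D$. Hence $\Tr\Delta D_c\le0$, and $\nF\Delta^2\le|\Tr\Delta D|$. Equation~\eqref{main} with $K=\Delta$ gives $\nF\Delta^4\le9N\nF\Delta^2+4N^2\tau^2$, which implies the first bound. The second is $|\Tr\Delta D|\le\ns\Delta\|D\|_*$. The third holds because $\Delta$ has rank at most $r^2/2$.
\end{proof}

No statistical assumption enters Theorem~\ref{t:mit}. As an example, let the components of $\mathcal E=\tilde D-D$ in an orthonormal basis of $\mathcal V$ be independent centered Gaussians of variance $\sigma^2$. The quadratic forms of $\mathcal E$ and $\mathcal E^R$ at a fixed unit vector are then Gaussian with variance at most $\sigma^2$. A union bound over a $1/4$-net of at most $9^{2r^2}$ unit vectors gives $\ns{\mathcal E}=O(\sigma r)$ with probability at least $1-e^{-r^2}$. At fixed filling $N/r$, the raw error $\nF{\mathcal E}/N$ grows like $\sigma r$, whereas the corrected error $\nF\Delta/N$ is of order $\sqrt{\sigma+1/N}$ at most. The tolerable error per matrix element thus does not shrink as the system grows.

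\subsection{Measurement Protocol}
\label{sec:meas}

From now on $N\le r/2$. We use the measurement of Low~\cite{Low}: choose a Haar-random orbital basis and measure all occupations. Let $P$ be the projector onto the $N$ orbitals found to be occupied, and set
\begin{equation}\label{Y}
Y=\big[r(r+1)\,P\otimes P-(N-1)(r+1)(P\otimes1+1\otimes P)+N(N-1)\big]\sA .
\end{equation}
In our normalization, the one- and two-body cases of Theorem~1 of Ref.~\cite{Low} state that
\begin{equation}\label{unb}
\EE[(r+1)P-N]=\gamma,\qquad \EE\,Y=D .
\end{equation}
Let $\tilde D$ be the average of $Y$ over $M$ independent measurements. The matrix $Y$ has trace $N(N-1)$ and a fixed spectrum. Its eigenvalue $(r-N+1)(r-N+2)$ has multiplicity $\binom N2$, and together with the form of $Y$ given in Appendix~B this shows that $\nF Y=\Theta(Nr^2)$. For large $r$ and every state, therefore,
\begin{equation}\label{raw}
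\EE\nF{\tilde D-D}^2=\frac{\nF Y^2-\nF D^2}{M}=\Theta\Big(\frac{N^2r^4}{M}\Big).
\end{equation}
In the norm that controls the correction, the same error is smaller by a factor of nearly $r$ (Appendix~B).

\begin{theorem}\label{t:noise}
Let $0<\delta<1$, $\ell=\ln(4r^2/\delta)$ and $M\ge r^2\ell$. For every state, with probability at least $1-\delta$,
\begin{equation}\label{tau}
\ns{\tilde D-D}\le\tau:=CNr\sqrt{\ell/M}.
\end{equation}
\end{theorem}

\section{Results and Discussion}

\subsection{Number of Measurements}

\begin{theorem}[Main result]\label{t:upper}
Let $2\le N\le r/2$ and $0<\epsilon\le1$. For every $N$-electron state, steps 2 and 3 with program \eqref{Pb} give $\nF{D_c-D}\le\epsilon N$ with probability at least $1-\delta$, using
\begin{equation}
M=O(r^2\ell/\epsilon^4)\quad\text{if }\epsilon^2\ge18/N,\qquad
M=O(N^2r^2\ell/\epsilon^4)\quad\text{otherwise}.
\end{equation}
In particular, $M=O(r^2\ell/\epsilon^8)$ suffices for all $N$ and $\epsilon$.
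\end{theorem}

\begin{proof}
If $\epsilon^2\ge18/N$, choose $M$ in Eq.~\eqref{tau} so that $\tau\le\epsilon^2N/4$, and use the first bound in Eq.~\eqref{mit}. Otherwise choose $\tau\le\epsilon^2/2$, and use the second bound with $\|D\|_*\le\Tr D\le N^2$. In that case $N^2<324/\epsilon^4$.
\end{proof}

By Eq.~\eqref{raw}, the uncorrected estimate needs $\Theta(r^4/\epsilon^2)$ measurements for the same root-mean-square error. The third bound in Eq.~\eqref{mit} shows that at no accuracy does the correction cost more than a factor $O(\ell)$ above that number.

The guarantee gives $|\Tr K(D_c-D)|\le\epsilon N\nF K$ for all $K$ at once. It therefore covers Hamiltonians chosen after the data are seen, as in the orbital optimization of step~5. Since $\|\Delta\|_1\le r\nF\Delta$, at fixed filling it also determines the normalized two-electron state $D/\Tr D$ to a trace distance of order $\epsilon$.

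No other choice of single-copy measurement or correction can improve the exponent of $r$ (Appendix~C).

\begin{theorem}\label{t:lower}
There are constants $r_0$ and $\epsilon_0>0$ with the following property. Let $r\ge r_0$, $2\le N\le r/2$ and $1/r\le\epsilon\le\epsilon_0$. Suppose that a protocol measures $M$ copies of $\rho$ one at a time and, for every $N$-electron $\rho$, estimates $D$ to Frobenius error $\epsilon N$ with probability at least $2/3$. Then $M\ge cr^2/\epsilon^2$. If the measurements are chosen independently of earlier outcomes, then $M\ge cr^2/\epsilon^4$.
\end{theorem}

Up to the logarithm, Theorem~\ref{t:upper} is thus optimal in $r$ and $N$. Among nonadaptive protocols it is also optimal in $\epsilon$, within the range of Theorem~\ref{t:lower}, whenever $\epsilon^2\ge18/N$ or $N$ is bounded.

The saving does not come from positivity alone. The standard general-$N$ correction replaces $\tilde D$ by the nearest DQG matrix in the Frobenius norm~\cite{Rubin}. Appendix~D proves the following.

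\begin{theorem}\label{t:dqg}
Let $r$ be sufficiently large, $N=r/2$, and $\rho$ maximally mixed. If $r^2\ln(80r^2)\le M\le r^4$, then with probability at least $0.9$ the DQG matrix nearest to $\tilde D$ has Frobenius error at least $cN/\sqrt{\ln r}$.
\end{theorem}

For every state at this filling, Theorem~\ref{t:upper} gets below that error with $O(r^2\ln^3r)$ measurements.

\subsection{Metals and Mott Insulators}

The term $9N$ in Eq.~\eqref{mit} has the size of the squared norm of an extensive cumulant $\Lambda=D-2(\gamma\otimes\gamma)\sA$. The second bound in Eq.~\eqref{mit} has no such term, and it is effective on both sides of the Mott transition.

On the metallic side, $|\Tr K\,2(\gamma\otimes\gamma)\sA|=2|(\gamma,K^R\gamma)|\le N\ns K$. Hence
\begin{equation}
\|D\|_*\le N+\|\Lambda\|_1 .
\end{equation}
This is $O(N)$ for any Slater determinant, however delocalized, and for any state whose cumulant elements have an absolute sum $O(N)$ in some orbital basis.

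On the insulating side, suppose that the orbitals are grouped into sites of at most $b$ spin orbitals and that each site holds a definite number of electrons. Appendix~E shows that
\begin{equation}\label{mott}
\|D\|_*\le3bN,
\end{equation}
regardless of the entanglement between sites. For dissociated H$_N$ in a minimal basis, $\|D\|_*\le6N$ in every spin state.

Whenever $\|D\|_*\le\xi N$ with $\xi\ge1$, Eqs.~\eqref{mit} and \eqref{tau} give, for $0<\zeta\le1$,
\begin{equation}
\nF{D_c-D}\le\zeta\sqrt N\qquad\text{with}\qquad M=O(\xi^2N^2r^2\ell/\zeta^4).
\end{equation}
The uncorrected estimate needs $\Theta(Nr^4/\zeta^2)$ measurements. At fixed $\xi$ and $\zeta$ the saving is a factor of order $r^2/(N\ell)$. For the dissociated hydrogen chain the cost falls from $N^5$ to $N^4\log N$. The algorithm does not need to know $\xi$, the sites, or whether the state is metallic or insulating.

\section{Conclusion}

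$N$-representability reduces the cost of measuring a 2-RDM to fixed accuracy from $r^4$ to $r^2\log r$ measurements, and of order $r^2$ single-copy measurements are necessary. The result extends the error mitigation of Ref.~\cite{Smart} from a pinned three-electron state to arbitrary states of any $N\le r/2$ electrons, with a proved error bound and a polynomial classical cost.

The guarantees have limits. They concern the 2-RDM of the $N$-electron state that is actually prepared, so they do not undo gate errors that change this state. They concern the whole 2-RDM, and we claim no saving for one energy fixed in advance. Unlike the three-electron reconstruction, the corrected energy is guaranteed to be variational only if $\mathcal C$ is the exact $N$-representable set, which is intractable in general~\cite{Liu}. The constants in the measurement bounds are not optimized, and we have not tested the method on small molecules. The optimal dependence on $\epsilon$ remains open for adaptive protocols and for $\epsilon^2\ll1/N$ at large $N$.

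\appendix

\section*{Appendix A: Proof of the $N$-Representability Condition}

\emph{Gaussian states.} We work on Fock space, and ``quadratic'' operators may include a constant. A unit vector $\phi$ is Gaussian if it is the vacuum of $r$ quasiparticle modes $c_i$. Equivalently, it is annihilated by $r$ independent linear combinations of the $a_i$ and $a_i^\dagger$. We use three standard facts (see Ref.~\cite{BLS} for background).

(i) The Gaussian vectors form a compact set that spans Fock space. If $X$ is quadratic, then $e^{tX}\phi$ is a multiple of a Gaussian vector, because conjugation by $e^{tX}$ preserves the span of the $a_i$ and $a_i^\dagger$.

(ii) For Hermitian quadratic $X$, the variance $\Var_\phi X$ is at most twice the variance in the maximally mixed state on Fock space. Indeed, if $\sum_{i<j}z_{ij}c_i^\dagger c_j^\dagger$ is the pair-creation part of $X$, the first variance is $\sum_{i<j}|z_{ij}|^2$, and the second is at least half of this.

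(iii) For any state, with $\kappa_{ij}=\langle a_ja_i\rangle$,
\begin{equation}\label{gk}
\nF\gamma^2+\nF\kappa^2\le\langle\hat N\rangle .
\end{equation}
The generalized 1-RDM lies between 0 and 1 and so dominates its square. The upper left block of that inequality is $\gamma^2+\kappa\kappa^\dagger\preceq\gamma$, whose trace is Eq.~\eqref{gk}.

\emph{Maximal overlap.} This step follows Refs.~\cite{Parekh,Reuvers}. Let $H=\sum_\mu X_\mu^2+Z$, where $X_\mu$ and $Z$ are Hermitian and quadratic. Then for some Gaussian $\phi$,
\begin{equation}\label{overlap}
\lambda_{\max}(H)\le\sum_\mu\big(\langle X_\mu\rangle_\phi^2+2\Var_\phi X_\mu\big)+\langle Z\rangle_\phi .
\end{equation}
To prove this, take a top eigenvector $\psi$ and a Gaussian $\phi$ that maximizes $|\langle\psi|\phi\rangle|$, with $\langle\psi|\phi\rangle=m>0$. By (i), for Hermitian quadratic $X$ the function $m\|e^{tX}\phi\|-\mathrm{Re}\langle\psi|e^{tX}|\phi\rangle$ is nonnegative and vanishes at $t=0$. Its first two derivatives there give
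\[
\mathrm{Re}\langle\psi|X|\phi\rangle=m\langle X\rangle_\phi,\qquad
\mathrm{Re}\langle\psi|X^2|\phi\rangle\le m\big(2\langle X^2\rangle_\phi-\langle X\rangle_\phi^2\big).
\]
Inserting these into $m\lambda_{\max}=\mathrm{Re}\langle\psi|H|\phi\rangle$ proves Eq.~\eqref{overlap}.

\emph{Large eigenvalues.} Writing $(\cdot)_+$ for the positive part, we claim that
\begin{equation}\label{budget}
\Tr(D-3)_++\Tr(D^R-1)_+\le N .
\end{equation}
Let $g_1,\dots,g_k$ be orthonormal eigenvectors of $D$ for the eigenvalues above 3. Let $x_1,\dots,x_{k'}$ be orthonormal Hermitian eigenvectors of $D^R$ for the eigenvalues above 1. Define $B(g)=\sum_{ij}\bar g_{ij}a_ja_i$, so that $\langle B(g)^\dagger B(g)\rangle=\langle g|D|g\rangle$. By Eq.~\eqref{G}, it suffices to show that
\[
H=\sum_\mu B(g_\mu)^\dagger B(g_\mu)+\sum_\nu\big(\hat x_\nu^2-\widehat{x_\nu^2}\big)-\hat N\ \le\ 3k+k' .
\]
For antisymmetric $g$ and $g'$, normal ordering gives
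\begin{equation}\label{comm}
[B(g),B(g')^\dagger]=2\sum_{kl}\bar g_{kl}g'_{kl}-4\sum_{kll'}\bar g_{kl}g'_{kl'}\,a_{l'}^\dagger a_l .
\end{equation}
Write $B=B(g_\mu)=X+iX'$ with $X,X'$ Hermitian. Then $B^\dagger B=X^2+X'^2+\frac12[B^\dagger,B]$. By Eq.~\eqref{comm}, $\frac12[B^\dagger,B]=2\hat h-1$ with $h\succeq0$ and $\Tr h=1$, so this term is quadratic and at most 1.

In the maximally mixed state, $\Var X+\Var X'=\frac12$ and $\Var\hat x_\nu=\frac14$. Equation~\eqref{overlap}, fact (ii) and $\widehat{x_\nu^2}\succeq0$ therefore give
\[
\lambda_{\max}(H)\le\sum_\mu\big(|\langle B(g_\mu)\rangle_\phi|^2+3\big)+\sum_\nu\big(\langle\hat x_\nu\rangle_\phi^2+1\big)-\langle\hat N\rangle_\phi .
\]
By Bessel's inequality the squared expectations sum to at most $\nF{\kappa_\phi}^2+\nF{\gamma_\phi}^2$. Equation~\eqref{gk} now proves Eq.~\eqref{budget}.

\emph{Anticommutator estimate.} As in Ref.~\cite{Christiansen}, put $B_{ij}=\sum_{kl}K_{ij,kl}a_la_k$ and $T_i=\sum_ja_j^\dagger B_{ij}$. Since $\Tr KD=\sum_i\langle a_i^\dagger T_i\rangle$, the Cauchy--Schwarz inequality gives
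\[
(\Tr KD)^2\le N\sum_i\langle T_i^\dagger T_i+T_iT_i^\dagger\rangle
=N\sum_{ij}\langle B_{ij}^\dagger B_{ij}\rangle+N\sum_{ijj'}\langle a_j^\dagger[B_{ij},B_{ij'}^\dagger]a_{j'}\rangle .
\]
The first sum on the right is $\Tr K^2D$. Define matrices $x^{ik}$ by $(x^{ik})_{jl}=K_{ij,kl}$; these are the columns of $K^R$. By Eq.~\eqref{comm}, the second sum is
\[
\sum_{ik}\big[2\Tr(\gamma\,x^{ik}x^{ik\dagger})+4(x^{ik},D^Rx^{ik})\big]\le2\nF K^2+4\Tr[(K^R)^2D^R].
\]
Next,
\[
\Tr K^2D\le3\nF K^2+\|K\|^2\Tr(D-3)_+,\qquad
\Tr[(K^R)^2D^R]\le\nF K^2+\|K^R\|^2\Tr(D^R-1)_+ .
\]
Adding the terms and using Eq.~\eqref{budget} gives Eq.~\eqref{main}.

Finally, the matrices of the form \eqref{split} make up a compact convex set with support function $N\ns K+3\sqrt N\nF K$. By Eq.~\eqref{main}, no hyperplane separates $D$ from this set. \qed

\section*{Appendix B: Sampling Error in the Two Channels}

We bound the second moments of $Y$ and $Y^R$ and apply the matrix Bernstein inequality. The same strategy was used for the 1-RDM in Ref.~\cite{Christensen}.

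\emph{Moments of $P$.} With $\Gamma=N+\gamma\otimes1+1\otimes\gamma$, we have
\begin{align}
r(r+1)\,\EE[P\otimes P]\,\sA&=D+(N-1)\Gamma\sA,\label{MA}\\
(r+1)(r+2)\,\EE[P\otimes P]\,\sS&=(N+1)\Gamma\sS.\label{MS}
\end{align}
Equation~\eqref{MA} is a rearrangement of Eq.~\eqref{unb}. To prove Eq.~\eqref{MS}, fix a normalized orbital $v$. Then $\EE\langle v|P|v\rangle^2$ is the expectation in $\rho$ of an operator that commutes with all orbital rotations preserving the line through $v$. Under these rotations the $N$-electron space splits into two inequivalent irreducible parts, in which $v$ is empty or occupied. By Schur's lemma, $\EE\langle v|P|v\rangle^2=\alpha+2\beta\langle v|\gamma|v\rangle$, where $\alpha$ and $\beta$ depend only on $N$ and $r$. The projectors onto $v\otimes v$ span the operators on the symmetric subspace, so $\EE[P\otimes P]\sS=[\alpha+\beta(\gamma\otimes1+1\otimes\gamma)]\sS$. A partial trace gives
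\[
\frac{(N+1)(N+\gamma)}{r+1}=\alpha(r+1)+\beta[N+(r+2)\gamma],
\]
which determines $\alpha$ and $\beta$ and yields Eq.~\eqref{MS}.

Let $z$ be traceless with $\nF z=1$, and put $q=N+\Tr\gamma(z^\dagger z+zz^\dagger)\le N+2$. Tracing Eqs.~\eqref{MA} and \eqref{MS} against $z^\dagger\otimes z$ gives
\[
\EE\big[|\Tr Pz|^2-\nF{PzP}^2\big]=\frac{2(z,D^Rz)-(N-1)q}{r(r+1)},\qquad
\EE\big[|\Tr Pz|^2+\nF{PzP}^2\big]=\frac{(N+1)q}{(r+1)(r+2)} .
\]
Since $\|D^R\|\le N$, it follows that
\begin{equation}\label{mom}
\EE|\Tr Pz|^2\le(2N+2)/r^2,\qquad \EE\nF{PzP}^2\le(N+2)^2/r^2 .
\end{equation}

\emph{Moments of $Y$.} Let $\theta=(N-1)/r$ and $W=P-\theta$. Then $\|W\|\le1$, $\nF W^2\le N$ and $\Tr W=1$. Completing the square in Eq.~\eqref{Y} gives $Y=Y_0+\theta(r-N+1)\sA$, where
\[
Y_0=r(r+1)(W\otimes W)\sA,\qquad Y_0^Rz=\tfrac12r(r+1)\big[W\Tr(Wz)-WzW\big].
\]
Only $Y_0$ fluctuates, and both $\|Y_0\|$ and $\|Y_0^R\|$ are $O(Nr^2)$.

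In the particle-particle channel, $W^2\preceq P+\theta^2$ implies $Y_0^2\preceq r^2(r+1)^2(P\otimes P+3\theta^2)\sA$. Equation~\eqref{MA} and $\|D\|\le N$ then give $\|\EE Y_0^2\|=O(N^2r^2)$.

In the particle-hole channel, first let $z$ be traceless with $\nF z=1$. Then $\Tr Wz=\Tr Pz$, and $\nF{WzW-PzP}=\theta\nF{Pz+zP-\theta z}\le2\theta$. Equation~\eqref{mom} gives $\EE\nF{Y_0^Rz}^2=O(N^2r^2)$. Next let $z$ be the identity divided by $\sqrt r$. Then $\nF{Y_0^Rz}\le\frac12r(r+1)\|W-W^2\|=O(Nr)$, because $\|W-W^2\|\le2\theta$. Every matrix is an orthogonal sum of these two types, so $\|\EE(Y_0^R)^2\|=O(N^2r^2)$.

\emph{Concentration.} Consider independent, identically distributed, centered Hermitian $d\times d$ matrices with norm at most $a$ and second moment of norm at most $v$. The average of $M$ of them has norm at most $\sqrt{2v\ell/M}+2a\ell/(3M)$, except with probability $2de^{-\ell}$~\cite{Tropp}. Apply this in both channels with $d=r^2$. With probability at least $1-\delta$,
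\[
\ns{\tilde D-D}=O\big(Nr\sqrt{\ell/M}+Nr^2\ell/M\big).
\]
For $M\ge r^2\ell$ the first term dominates, which proves Theorem~\ref{t:noise}. \qed

\section*{Appendix C: Lower Bound on the Number of Measurements}

We hide $k$ pair condensates in the state and bound the information that one copy reveals about them. Related information bounds appear in state tomography~\cite{Haah} and in the learning of Gaussian states~\cite{RonRubin}. By leaving one orbital empty if necessary, we may take $r=2\Omega$ to be even. Put $n=\binom r2$.

We use the following result of Meckes and Meckes~\cite{Meckes}. For Haar measure on $U(r)^k$, with the $\ell^2$ sum of Frobenius metrics, smooth functions satisfy
\begin{equation}\label{LSI}
\mathrm{Ent}(h^2)\le\frac{12}r\,\EE|\nabla h|^2,\qquad\text{and hence}\qquad\Var h\le\frac6r\,\EE|\nabla h|^2 ,
\end{equation}
where $\mathrm{Ent}f=\EE f\ln f-\EE f\ln\EE f$. A function with Lipschitz constant $a$ exceeds its mean by $s$ with probability at most $\exp(-rs^2/12a^2)$.

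\emph{A mixed pair condensate.} Let $S_+=\sum_{q=1}^\Omega a_{2q-1}^\dagger a_{2q}^\dagger=\frac12\sum J_{ij}a_i^\dagger a_j^\dagger$ with $J$ antisymmetric, and let $S_-=S_+^\dagger$. With $t^2=r/(48N)$, define on the $N$-electron space
\[
\omega=\frac1Z\sum_{p\ge0}\frac{t^{2p}}{(p!)^2}S_+^pS_-^p,\qquad \Tr\omega=1 .
\]
Let $\omega_u$ be its image under the orbital rotation $u\in U(r)$, and let $g_u=uJu^T/\sqrt r$. The rotation takes $S_-$ to $\frac12\sqrt r\,B(g_u)$. The rotations that fix $g_u$ form a compact symplectic group, which leaves $\omega_u$ invariant and acts irreducibly on the pair functions orthogonal to $g_u$. The 2-RDM of $\omega_u$ is therefore
\[
\mu\sA+(\lambda-\mu)|g_u\rangle\langle g_u|,\qquad
\lambda=\frac4r\Tr(\omega S_+S_-),\qquad 0\le\mu\le\frac{N(N-1)}{n-1}=O(N/r).
\]

We show that $\lambda$ is of order $N$. The $p$th term of $\omega$ has trace $w_p=Z^{-1}t^{2p}\binom\Omega p\binom{r-2p}{N-2p}$. For $0\le2p\le N$,
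\[
(p+1)w_{p+1}=w_p\,\frac{t^2(N-2p)(N-2p-1)}{2(r-2p-1)}\ge w_p\,\frac{N-1-4p}{96}.
\]
Summing over $p$ shows that $\bar p=\sum_ppw_p$ satisfies $\bar p\ge(N-1)/100\ge N/200$.

The operators $S_\pm$ and $(\hat N-\Omega)/2$ generate $\mathfrak{su}(2)$. On an $N$-electron vector $S_+^m\chi$ with $S_-\chi=0$, the operator $S_+S_-$ has eigenvalue $m(\Omega-N+m+1)$. The $p$th term of $\omega$ is supported on the span of such vectors with $m\ge p$. Jensen's inequality and $N\le\Omega$ give
\[
\lambda\ge\frac4r\,\bar p\,(\Omega-N+\bar p)\ge\frac4r\cdot\frac N{200}\cdot\frac\Omega{200}=\frac N{20000}.
\]
Thus $\lambda-\mu\ge c_0N$ for $r\ge r_0$, with $c_0=1/40000$.

\emph{Smoothness.} For an $N$-electron vector $\varphi$ we have $\langle\varphi|\omega_u|\varphi\rangle=\|\chi\|^2/Z$, where $\chi=\exp[\frac12t\sqrt r\,B(g_u)]\varphi$. Pair annihilators commute. Along a curve in $U(r)$, the derivative of $\ln\|\chi\|^2$ is therefore $t\sqrt r\,\mathrm{Re}\langle B(\dot g_u)\rangle$, with the expectation taken in $\chi/\|\chi\|$. This vector has at most $N$ electrons, so Eq.~\eqref{gk} bounds the expectation by $\sqrt N\nF{\dot g_u}\le2\sqrt{N/r}\,\nF{\dot u}$. Every measurement operator $Q\succeq0$ is a sum of terms $|\varphi\rangle\langle\varphi|$. Hence $f(u)=\Tr Q\omega_u$ obeys
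\begin{equation}\label{lip}
|\nabla f|^2\le4t^2Nf^2=\frac r{12}f^2 .
\end{equation}

\emph{Information obtained.} Set $\epsilon_0=c_0/4$ and $k=\lfloor c_0^2/(16\epsilon^2)\rfloor$, so that $1\le k\le n/8$. Draw $\mathbf u=(u_1,\dots,u_k)$ from Haar measure and give the protocol copies of $\rho_{\mathbf u}=k^{-1}\sum_j\omega_{u_j}$. Let $I$ be the mutual information between $\mathbf u$ and the measurement record. We condition on the internal randomness of the protocol, and sums over outcomes stand for integrals where needed.

A single outcome has probability $\pi=k^{-1}\sum_jf(u_j)$, and Eq.~\eqref{lip} gives $|\nabla\ln\pi|^2\le r/12$ on $U(r)^k$. Let $\pi_x(\mathbf u)$ be the probability of a complete record $x$. Then $\nabla\ln\pi_x$ is a sum of $M$ single-outcome terms. Each has mean zero given $\mathbf u$ and the earlier outcomes, so their cross terms vanish on average. By Eq.~\eqref{LSI}, for any adaptive protocol,
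\begin{equation}\label{Iad}
I=\sum_x\mathrm{Ent}(\pi_x)\le\frac3r\,\EE\sum_x\pi_x|\nabla\ln\pi_x|^2\le\frac M4 .
\end{equation}

For a nonadaptive protocol, Eqs.~\eqref{LSI} and \eqref{lip} give $\Var f\le\frac12\EE f^2$, that is, $\Var f\le(\EE f)^2$. The $u_j$ are independent, so $\Var\pi\le(\EE\pi)^2/k$. Since $\mathrm{Ent}\,\pi\le\Var\pi/\EE\pi$, one measurement yields information at most $1/k$. The outcomes are independent given $\mathbf u$, and therefore
\begin{equation}\label{Ina}
I\le M/k .
\end{equation}

\emph{Information needed.} The 2-RDM of $\rho_{\mathbf u}$ is $D_{\mathbf u}=\mu\sA+(\lambda-\mu)V_{\mathbf u}/k$, where $V_{\mathbf u}=\sum_j|g_{u_j}\rangle\langle g_{u_j}|$. Fix an output matrix that lies within $\epsilon N$ of some $D_{\mathbf u'}$, and let $\Pi$ project onto the range of $V_{\mathbf u'}$. If the output is also within $\epsilon N$ of $D_{\mathbf u}$, then $\nF{V_{\mathbf u}-V_{\mathbf u'}}\le2\epsilon k/c_0\le\sqrt k/2$. Hence
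\[
\sum_j\|(1-\Pi)g_{u_j}\|^4\le\nF{(1-\Pi)V_{\mathbf u}(1-\Pi)}^2\le k/4 .
\]
By the Cauchy--Schwarz inequality, $h(\mathbf u)=(\sum_j\|\Pi g_{u_j}\|^2)^{1/2}$ is then at least $\sqrt{k/2}$.

On the other hand, $\EE|g_u\rangle\langle g_u|=\sA/n$, so $\EE h\le k/\sqrt n\le\sqrt{k/8}$. The function $h$ has Lipschitz constant $2/\sqrt r$. Any fixed output therefore succeeds with probability at most $e^{-kr^2/384}$ over $\mathbf u$. Fano's inequality, in the form obtained by applying data processing to the event of success, gives
\[
I\ge\frac23\cdot\frac{kr^2}{384}-\ln2 .
\]
Comparison with Eqs.~\eqref{Iad} and \eqref{Ina} gives $M\ge ckr^2$ and $M\ge ck^2r^2$, respectively. Since $k=\Theta(\epsilon^{-2})$, Theorem~\ref{t:lower} follows. \qed

\section*{Appendix D: Projection onto the 2-Positivity Conditions}

Let $X\in\mathcal V$ have trace $N(N-1)$, and put $\gamma_X=\Tr_2X/(N-1)$. The D, Q and G conditions are
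\[
X\succeq0,\qquad X+2(1-\gamma_X\otimes1-1\otimes\gamma_X)\sA\succeq0,\qquad (z,X^Rz)+\Tr(\gamma_Xz^\dagger z)\ge0\ \text{ for all }z .
\]
The maximally mixed state with $N=r/2$ has $\gamma=\frac12$ and $D=\frac{N-1}{r-1}\sA$. For this $D$ the three left sides are at least $\sA/3$, $\sA/3$ and $\nF z^2/4$. A traceless perturbation with $\ns\cdot\le1/60$ changes $\gamma_X$ by at most $4/60$ in norm. It changes the three expressions by at most $1/60$, $17/60$ and $5/60$ in norm, so it preserves the conditions.

The error $\mathcal E=\tilde D-D$ is traceless. Thus $D+s\mathcal E$ satisfies DQG for $s=\min\{1,1/(60\ns{\mathcal E})\}$. The nearest DQG matrix $X$ obeys $\nF{\tilde D-X}\le(1-s)\nF{\mathcal E}$, and the triangle inequality gives
\begin{equation}\label{ls}
\nF{X-D}\ge s\nF{\mathcal E}.
\end{equation}

Since $D$ is a multiple of $\sA$, the number $v=\nF{Y-D}^2=\Theta(N^2r^4)$ is not random. The covariance of $Y-D$ has trace $v$ and commutes with orbital rotations. The traceless part of $\mathcal V$ consists of two irreducible representations, each of dimension at least $r^2-1$. The covariance therefore has norm at most $v/(r^2-1)$. Expanding $\nF{\mathcal E}^2$ over pairs of measurements shows that it has mean $v/M$ and variance at most $2v^2/[M^2(r^2-1)]$. By Chebyshev's inequality, $\nF{\mathcal E}^2\ge v/(2M)$ except with probability $8/(r^2-1)$.

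Combine this with Theorem~\ref{t:noise} at $\delta=1/20$. For large $r$, with probability at least $0.9$, the right side of Eq.~\eqref{ls} is at least $c\min\{Nr^2/\sqrt M,\ r/\sqrt{\ln r}\}$. For $M\le r^4$ this proves Theorem~\ref{t:dqg}. \qed

\section*{Appendix E: States with Definite Site Occupations}

If every site holds a definite number of electrons, then $D_{ij,kl}$ vanishes unless the sites of $i,j$ agree with those of $k,l$ in one of the two orders. By antisymmetry the two orders contribute equally to $\Tr KD$. They overlap when all four orbitals lie on one site.

Let $\Pi$ project onto the $r\times r$ matrices that are block diagonal in the sites, and let $D_s\succeq0$ be the block of $D$ on site $s$. Then
\[
\Tr KD=2\Tr(K^R\,\Pi D^R\Pi)-\sum_s\Tr KD_s .
\]
By Eq.~\eqref{G}, $\Pi D^R\Pi$ is a difference of two positive matrices. At the matrix unit $z=|j\rangle\langle l|$ each has a diagonal element of at most $\gamma_{ll}$, so each has trace at most $bN$. Hence $\|\Pi D^R\Pi\|_1\le2bN$. Also $\sum_s\Tr D_s\le bN$. It follows that
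\[
|\Tr KD|\le4bN\|K^R\|+bN\|K\|\le3bN\ns K ,
\]
which is Eq.~\eqref{mott}. \qed

\end{document}
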